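\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\pr}{pr}

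\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{convnot}[theorem]{Notation and conventions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}

\title[Torsion in $p$-adic \'etale cohomology up to homotopy]{Torsion in $p$-adic \'etale cohomology:\\ finiteness up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bosco conjectured that a smooth affinoid over a complete algebraically closed $p$-adic field has finite torsion in its $\Zz_p$-cohomology and finite $p^n$-torsion in its Picard group, and he proved this in the case of good reduction. We show that, for every affinoid, the $p^n$-torsion of these groups is finite modulo the classes that can be deformed to zero over the closed unit disc. Thus non-constant families of torsion classes, which do occur, are the only obstruction to the conjecture. We deduce the conjecture for affinoids with an affine semistable, or more generally toroidal, formal model. In the semistable case we also compute the torsion from the logarithmic special fiber. The main new ingredient is a finiteness theorem for Cartier operators on almost coherent modules.
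\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a complete algebraically closed non-archimedean field $C$ over $\Qq_p$, with ring of integers $\cO_C$ and residue field $k$. \medskip

The $p$-adic \'etale cohomology of an affinoid over $C$ is very large: already for the closed unit disc $\Bb$, the group $H^1(\Bb,\Ff_p)$ is infinite. Bosco discovered that the torsion in the integral cohomology can nevertheless be finite, and made the following prediction.

\begin{conj}[{\cite[Conjecture 1.1]{Bos}}]\label{conj}
For a smooth affinoid $X$ over $C$:
\begin{enumerate}[(i)]
\item each group $H^i(X,\Zz_p)$ has only finitely many torsion elements;
\item each group $\Pic(X)[p^n]$ is finite.
\end{enumerate}
\end{conj}

He proved it when $X$ has an affine smooth formal model \cite[Theorem 1.2]{Bos}, and left the semistable case open. Some restriction on $X$ is needed. Indeed, the Picard group of an affinoid curve is a quotient of a Jacobian (cf.\ \cite{vdP}), and its $p$-torsion can move in families; see Remark \ref{example}. Our main theorem says that such families are the only source of infinite torsion. \medskip

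Let $G$ be a contravariant functor from affinoids over $C$ to abelian groups. A \textit{family} in $G(X)$ is an element of $G(X\times\Bb)$. It is \textit{constant} if its fibers at all points of $\Bb(C)$ agree. An element of $G(X)$ is \textit{null-homotopic} if it is the difference of the fibers at $1$ and $0$ of a family. We write $\pi_0G(X)$ for the quotient of $G(X)$ by the subgroup of null-homotopic elements. This subgroup is zero if and only if all families are constant.

\begin{theorem}[Theorem \ref{main}]\label{A}
Let $X$ be any affinoid over $C$, and let $i\ge 0$ and $n\ge 1$. Then $\pi_0G(X)$ is finite for each of the functors
$$G=H^i(-,\Zz/p^n),\qquad G=H^i(-,\Zz_p)[p^n],\qquad G=\Pic(-)[p^n].$$
\end{theorem}

There is no hypothesis on the reduction of $X$, and $X$ may be singular. The theorem determines when Conjecture \ref{conj} holds over all extensions of the base field.

\begin{cor}[Corollary \ref{rigid}]\label{B}
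Let $X$ be a smooth affinoid over $C$. If all families in $H^i(X,\Zz_p)[p]$ are constant, then $H^i(X,\Zz_p)$ has finite torsion. If all families in $\Pic(X)[p]$ are constant, then every $\Pic(X)[p^n]$ is finite. Each implication becomes an equivalence when both of its sides are required of $X_{C'}$ for all complete algebraically closed extensions $C'/C$.
\end{cor}

To apply this, we give a criterion that can be checked locally. Let $\Tt=\Spa C\langle T^{\pm1}\rangle$.

\begin{theorem}[Theorem \ref{local}]\label{C}
For a smooth affinoid $X$ over $C$, the property ``$X\times\Tt$ satisfies Conjecture \ref{conj}(i)'' is \'etale local on any affine formal model of $X$. It implies both parts of Conjecture \ref{conj} for $X$.
\end{theorem}

The property holds for toroidal formal schemes (Notation \ref{toroidal}), a class containing the smooth, semistable and polystable ones. This gives the first part of the next result.

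\begin{theorem}[Theorem \ref{tor}, Theorem \ref{special}]\label{D}
Conjecture \ref{conj} holds for the generic fiber of every affine toroidal formal scheme $\fX$ over $\cO_C$. If $\fX$ is affine semistable, there are moreover natural isomorphisms
$$H^{i+1}(\fX_C,\Zz_p)[p^n]\cong H^1(\fX_k,W\omega^i_{\log})[p^n],$$
where $W\omega^i_{\log}$ is the logarithmic Hodge--Witt sheaf of the log special fiber.
\end{theorem}

The last assertion is the affine case of \cite[Conjecture 4.14]{Bos}. That conjecture also covers increasing unions of affines, which we do not treat. \medskip

The argument of \cite{Bos} passes through syntomic cohomology, alterations and the work of Illusie--Raynaud. Ours uses none of these. We identify $\pi_0H^i(X,\Zz/p^n)$ with the fixed points of a Cartier operator on a module which is almost coherent by a theorem of Zavyalov \cite{Zav}. For coherent modules over a polynomial ring over a perfect field, fixed points are controlled by Anderson's contraction argument \cite{And}; see also \cite{BB}. That argument does not apply to almost coherent modules, which can have infinitely many fixed points. Our fixed points, however, are uniformly divisible. This lets us replace the Cartier operator by a finitely presented correspondence. The heart of the paper is the construction of a finitely generated submodule fixed by such a correspondence (Proposition \ref{fixed}). Anderson's argument then applies to a quotient of its special fiber.

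\begin{rmk}[Sources of the method]
Describing \'etale cohomology through the inverse of Frobenius on $\Aa_{\inf}/\mu$ is an idea from \cite[\S10]{BMS2}, also used in \cite{CDN}. The toric computation in Theorem \ref{tor} follows \cite[\S9]{BMS1} and \cite[\S3]{CK}. Lemma \ref{split} is a relative of the Grauert--Remmert stability theorem \cite[\S5.3.2]{BGR}. The use of $f^2$ in the proof of Proposition \ref{fixed} is a familiar device in the theory of test elements; compare \cite[\S13]{Gab}. For the homotopy invariance of Picard groups of affinoids, see \cite{KST}.
\end{rmk}

\begin{convnot}
Formal schemes are flat and topologically of finite type over $\cO_C$. Cohomology of rigid spaces is taken on the $v$-site \cite{ECD}, with a fixed cutoff cardinal. With coefficients $\Zz/p^n$ or $\Zz_p$ it agrees with pro-\'etale cohomology.

We write $\oo=\cO_{C^\flat}$, with maximal ideal $\mm$, and $t=p^\flat$. Thus $\cO^{\flat+}/t=\cO^+/p$. Exponents $\lambda$ range over $\Zz[1/p]_{>0}$. We fix $\epsilon=(1,\zeta_p,\dots)\in\oo$, use it to trivialize Tate twists, and put $\mu=[\epsilon]-1$ and $\xi=\mu/\varphi^{-1}(\mu)$. The image of $\mu$ in $\oo$ has norm $|t|^{p/(p-1)}$.

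Since $R\Gamma(X,\Zz_p)=R\lim_mR\Gamma(X,\Zz/p^m)$, the Bockstein sequence gives
\begin{equation}\label{bock}
H^{i+1}(X,\Zz_p)[p^n]=\coker\bigl(\lim\nolimits_m H^i(X,\Zz/p^m)\to H^i(X,\Zz/p^n)\bigr).
\end{equation}
A derived $p$-complete group with finite $p$-torsion has finite torsion \cite[Lemma 4.3]{Bos}. So in both parts of Conjecture \ref{conj} it is enough to treat the $p$-torsion.
\end{convnot}

\section{Torsion up to homotopy}

This section proves the following statement, granting an algebraic result established in \S\ref{cartier}.

\begin{theorem}\label{main}
For every affinoid $X$ over $C$, the group $\pi_0H^i(X,\Zz/p^n)$ is finite.
\end{theorem}

Theorem \ref{A} follows. Indeed, $H^{i+1}(-,\Zz_p)[p^n]$ is a quotient of $H^i(-,\Zz/p^n)$, the functor $\Pic(-)[p^n]$ is a quotient of $H^1(-,\Zz/p^n)$, and $\pi_0$ preserves surjections of functors.

\subsubsection{\normalfont{\textbf{An Artin--Schreier sequence}}}

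\begin{notation}
Put $\Aa_n=W_n(\cO^{\flat+})$ and $\mm_n=W_n(\mm)=\bigcup_\lambda[t^\lambda]W_n(\oo)$. The element $\mu$ lies in $\mm_n$ and is a unit of $W_n(C^\flat)$. Define sheaves
$$\widetilde\cQ_n=W_n(\cO^\flat)/\mm_n\Aa_n,\qquad \cQ_n=\widetilde\cQ_n[\mu]=\mu^{-1}\mm_n\otimes_{W_n(\oo)}\Aa_n/\mu.$$
Frobenius is an automorphism of $\widetilde\cQ_n$. Its inverse restricts to an injective endomorphism $V$ of $\cQ_n$, with image $\xi\cQ_n$. There are $V$-equivariant exact sequences
\begin{equation}\label{Qseq}
0\to\cQ_m\xrightarrow{p^n}\cQ_{m+n}\to\cQ_n\to0.
\end{equation}
For $b\in\mu^{-1}\mm_n$ and $c\in H^i(X,\Zz/p^n)$, we write $b\cdot c\in H^i(X,\cQ_n)$ for the image of $c$ under the map $\Zz/p^n\to\cQ_n$ sending $1$ to $b$. Thus $V(b\cdot c)=\varphi^{-1}(b)\cdot c$.
\end{notation}

On quasi-compact quasi-separated spaces, cohomology commutes with the functor $\mu^{-1}\mm_n\otimes-$, which kills almost zero modules. Hence $H^i(X,\cQ_n)=\mm_nH^i(X,\cQ_n)$, and $\cQ_n$ has no higher cohomology on affinoid perfectoid spaces.

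\begin{lemma}\label{AS}
The sequence $0\to\Zz/p^n\to\cQ_n\xrightarrow{1-V}\cQ_n\to0$ is exact.
\end{lemma}
\begin{proof}
By (\ref{Qseq}) we may take $n=1$. Injectivity on the left is clear. Let $f$ be a local section of $\cO^\flat$ with $f-f^{1/p}\in\mm\cO^{\flat+}$. Then $g=f^p-f\in\mm\cO^{\flat+}$, and $f+\sum_{j\ge0}g^{p^j}$ is fixed by Frobenius. This gives exactness in the middle. Finally, given $g\in\mu^{-1}\mm\cO^{\flat+}$, solve $u^p-u=g$ locally. Then $f=u^p$ satisfies $f-f^{1/p}=g$ and $|f|\le\max(1,|g|)$.
\end{proof}

We denote by $\delta:H^{i-1}(X,\cQ_n)\to H^i(X,\Zz/p^n)$ the connecting map. \medskip

Let $T$ be the coordinate on $\Bb$. After extracting its $p$-power roots we obtain a section $[T^\flat]$ of $\Aa_n$. Changing the roots multiplies this section by an element of $[\epsilon]^{\Zz_p}$. It therefore descends to a section $\tau$ of $\Aa_n/\mu$ on $\Bb$, with $\tau(0)=0$ and $\tau(1)=1$.

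\begin{lemma}\label{circle}
Pullback, cup product with the Kummer class of $T$, and the maps $y\mapsto\delta(\tau^my)$ give an isomorphism, compatible with the transition maps in $n$,
$$R\Gamma(X,\Zz/p^n)\oplus R\Gamma(X,\Zz/p^n)[-1]\oplus\bigoplus_{m\in\Zz\smallsetminus p\Zz}R\Gamma(X,\cQ_n)[-1]\xrightarrow{\ \sim\ }R\Gamma(X\times\Tt,\Zz/p^n).$$
\end{lemma}
\begin{proof}
Let $\pi:X\times\Tt\to X$ be the projection. We compute $R\pi_*\cQ_n$ on affinoid perfectoids over $X$, using the $\Zz_p$-cover of $\Tt$ given by the roots of $T$. Decomposing according to the monomials $[T^\flat]^a$, we find
$$R\pi_*\cQ_n=\bigoplus_{a\in\Zz[1/p]}K_a,\qquad K_a=\bigl[\cQ_n\xrightarrow{[\epsilon]^a-1}\cQ_n\bigr],$$
and $V$ maps $K_a$ to $K_{a/p}$. By Lemma \ref{AS}, $R\pi_*\Zz/p^n$ is the fiber of $1-V$. The term $K_0$ contributes the first two summands.

Fix $m$ prime to $p$. On $\bigoplus_{r\in\Zz}K_{m/p^r}$ the map $1-V$ is termwise injective, and its cokernel is the colimit of the $K_{m/p^r}$ along $V$. We have $\widetilde\cQ_n=\bigcup_r\varphi^r(\cQ_n)$. So the maps $\varphi^r$ identify this colimit with
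$$\bigl[\widetilde\cQ_n\xrightarrow{[\epsilon]^m-1}\widetilde\cQ_n\bigr].$$
As $[\epsilon]^m-1$ is a unit multiple of $\mu$, the differential is surjective, with kernel $\cQ_n=\mathcal H^0(K_m)$. This gives the summand indexed by $m$.
\end{proof}

\begin{prop}\label{pi0}
The null-homotopic elements of $H^i(X,\Zz/p^n)$ form the image of $\delta$. Hence $c\mapsto1\cdot c$ induces an isomorphism
$$\pi_0H^i(X,\Zz/p^n)\cong H^i(X,\cQ_n)^{V=1}.$$
\end{prop}
\begin{proof}
The family $\delta(\tau y)$ has fibers $0$ and $\delta(y)$ at $0$ and $1$. Conversely, by Lemma \ref{circle}, any two fibers of a class on $X\times\Tt$ differ by an element of the image of $\delta$. It remains to note that some translate of $\Tt$ in $\Bb$ contains both $0$ and $1$.
\end{proof}

\subsubsection{\normalfont{\textbf{Almost coherence}}}

Let $R$ be a $W_n(\oo)$-algebra. An $R$-module $H$ is \textit{almost finitely generated} if, for every $a\in\mm$, some finitely generated submodule contains $[a]H$. It is \textit{almost coherent} if in addition the kernel of every map $R^s\to H$ is almost finitely generated. Almost coherence is preserved by almost isomorphisms, kernels, cokernels, extensions, and restriction along finite ring maps of finite presentation \cite[\S2]{Zav}. Our geometric input is the following.

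\begin{theorem}[{Zavyalov, \cite[\S1.2]{Zav}}]\label{zav}
Let $\fX=\Spf S$ be an affine formal scheme over $\cO_C$. Then $H^i(\fX_C,\cO^+/p)$ is an almost coherent $S/p$-module. For an \'etale map $\fX'=\Spf S'\to\fX$, the natural map
$$H^i(\fX_C,\cO^+/p)\otimes_{S/p}S'/p\to H^i(\fX'_C,\cO^+/p)$$
is an almost isomorphism.
\end{theorem}

To transfer this to $\cQ_n$, choose $N$ such that $\mu$ divides $[t^{p^{N-n+1}}]$ in $W_n(\oo)$. For $n=1$ one can take $N=1$. Then $W_n(S/p)$ acts on $\cQ_m$, for $m\le n$, through
$$W_n(\cO^{\flat+}/t)\xrightarrow{\varphi^N}W_n(\cO^{\flat+}/t^{p^N})\to\Aa_n/\mu.$$
Choose generators $s_1,\dots,s_r$ of the $\oo$-algebra $S/p$. We let $R=W_n(\oo)[x_1,\dots,x_r]$ act on $\cQ_n$, with $W_n(\oo)$ acting in the usual way and $x_j$ acting as $[s_j]\in W_n(S/p)$. Extend $\varphi$ to $R$ by $\varphi(x_j)=x_j^p$. Locally $x_j$ acts by a Teichm\"uller section of $\Aa_n$, so
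\begin{equation}\label{cart}
V(\varphi(f)y)=fV(y)\qquad(f\in R).
\end{equation}

\begin{lemma}\label{bc}
In this situation the following hold.
\begin{enumerate}[(i)]
\item The $R$-module $H^i(\fX_C,\cQ_n)$ is almost coherent.
\item For $\fX'=\Spf S'$ \'etale over $\fX$ and $m\le n$, we have
$$H^i(\fX_C,\cQ_m)\otimes_{W_n(S/p)}W_n(S'/p)\cong H^i(\fX'_C,\cQ_m).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $\cQ_m$ by powers of $p$ and then by powers of $\varphi^{-1}(\mu)$. The filtration is finite, and its graded pieces are isomorphic to $\mm\otimes\cO^+/(\zeta_p-1)$. This sheaf has a right resolution by copies of $\mm\otimes\cO^+/p$, with differentials alternately $\zeta_p-1$ and $p/(\zeta_p-1)$. On these sheaves $R$ acts through the finite, finitely presented map $R\to S/p$ with $x_j\mapsto s_j^{p^N}$. So (i) follows from Theorem \ref{zav}.

Likewise $W_n(S/p)$ acts on them through its projection to $S/p$ followed by the $N$-th power of Frobenius. The map $W_n(S/p)\to W_n(S'/p)$ is \'etale \cite[Theorem 10.4]{BMS1}, and its base change along this composite is $S/p\to S'/p$. So (ii) also follows from Theorem \ref{zav}.
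\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose any affine formal model of $X$, and put $H=H^i(X,\cQ_n)$. By Lemma \ref{bc}, this is an almost coherent $R$-module. It is killed by a power of $[t]$ and carries an operator $V$ satisfying (\ref{cart}). Choose $\varpi\in\mm\smallsetminus\{0\}$ with $[\varpi]^{-p}\in\mu^{-1}\mm_n$. For $c\in H^i(X,\Zz/p^n)$, the element $y=[\varpi]^{-p}\cdot c$ satisfies
$$V(y)=[\varpi]^{p-1}y,\qquad[\varpi]^py=1\cdot c.$$
By Theorem \ref{alg} below, the elements $1\cdot c$ form a finite set. We conclude by Proposition \ref{pi0}.
\end{proof}

\section{Fixed points of Cartier operators}\label{cartier}

\begin{notation}
In this section $E$ is any complete algebraically closed non-archimedean field of characteristic $p$. We write $\oo$, $\mm$ and $k$ for its valuation ring, maximal ideal and residue field, and we abbreviate the Teichm\"uller lift $[a]$ to $a$. A module is \textit{bounded} if it is killed by a nonzero element of $\mm$.

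Let $R=W_n(\oo)[x_1,\dots,x_r]$, with the Frobenius lift $\varphi(x_j)=x_j^p$. Polynomial rings over a valuation ring are coherent, and $R$ is a successive extension of copies of $R/p$, so $R$ is coherent. We write $F_*$ for restriction of scalars along the finite free map $\varphi$. A \textit{Cartier operator} on $H$ is an $R$-linear map $V:F_*H\to H$.
\end{notation}

\begin{theorem}\label{alg}
Let $H$ be a bounded almost coherent $R$-module with a Cartier operator $V$, and let $\varpi\in\mm\smallsetminus\{0\}$. Then the group
$$\{\varpi^py\;:\;y\in H,\ V(y)=\varpi^{p-1}y\}\subseteq H^{V=1}$$
is finite.
\end{theorem}

The whole group $H^{V=1}$ can be infinite. An example over $R=\oo$ is $\bigoplus_{j\ge0}\varpi^{-1/p^j}\mm/\mm$, with $V(a)=a^{1/p}$ on each summand.

\subsubsection{\normalfont{\textbf{Correspondences}}}

A \textit{correspondence} is a pair $(N,Z)$, where $N$ is a bounded finitely presented $R$-module and $Z\subseteq N\oplus F_*N$ is a finitely generated submodule. For a submodule $L\subseteq N$ put
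$$\Theta(L)=\pr_1\bigl(Z\cap(N\oplus F_*L)\bigr),\qquad N_0=\bigcup_{j\ge0}\Theta^j(0).$$
The operation $\Theta$ preserves inclusions and finite generation. It commutes with localization and with increasing unions. So $\Theta(N_0)=N_0$, and $N_0$ lies in every $L$ with $\Theta(L)\subseteq L$. We also have
\begin{equation}\label{semi}
f\,\Theta(L)\subseteq\Theta(\varphi(f)L)\qquad(f\in R).
\end{equation}
If $a\in\mm$ kills $N$, this gives $a^{1/p^j}\Theta^j(N)\subseteq\Theta^j(0)$. Therefore
\begin{equation}\label{almost}
\mm\cdot\bigcap\nolimits_j\Theta^j(N)\subseteq N_0.
\end{equation}

We will also use that
\begin{equation}\label{notors}
\text{a finitely presented $R$-module has no nonzero element killed by $\mm$.}
\end{equation}
Otherwise there would be such an element killed by $p$ as well. Its annihilator in $\oo[x]$ would be a proper finitely generated ideal containing $\mm$. Evaluating at a lift of one of its zeros in $k^r$ would show that $\mm$ is finitely generated.

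\begin{prop}\label{corr}
For a correspondence $(N,Z)$, the group $\{y\in N:(y,y)\in Z\}$ has finite image in $N/N_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{alg}, assuming Proposition \ref{corr}]
Choose a bounded finitely presented module $N$ and a map $\pi:N\to H$ whose image contains $\varpi H$. The kernel $Z'$ of
$$N\oplus F_*N\to H,\qquad(u,v)\mapsto\pi(u)-V\pi(v),$$
is almost finitely generated. Choose a finitely generated $Z$ with $\varpi^{1-1/p}Z'\subseteq Z\subseteq Z'$. Then $\Theta(\ker\pi)\subseteq\ker\pi$, so $\pi$ kills $N_0$.

Suppose $V(y)=\varpi^{p-1}y$, and write $\varpi y=\pi(v)$. Then $(\varpi^{p-2+1/p}v,v)\in Z'$. Multiply by $\varpi^{1-1/p}$, which acts on the second coordinate as $\varpi^{p-1}$. We get $(\varpi^{p-1}v,\varpi^{p-1}v)\in Z$. Since $\pi(\varpi^{p-1}v)=\varpi^py$, the theorem follows from Proposition \ref{corr}.
\end{proof}

The submodule $N_0$ is usually not finitely generated. The key point is that it differs very little from one that is.

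\begin{prop}\label{fixed}
Assume that $E$ is spherically complete and $|E^\times|=\Rr_{>0}$. For every correspondence $(N,Z)$ there is a finitely generated submodule $L\subseteq N$ with $\Theta(L)=L$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{corr}, assuming Proposition \ref{fixed}]
Enlarging $E$ is a faithfully flat base change which commutes with $F_*$ and $\Theta$. So we may assume that there is an $L$ as in Proposition \ref{fixed}. By (\ref{almost}) we have $\mm L\subseteq N_0\subseteq L$. If $(y,y)\in Z$, then $\mm y\subseteq N_0$ by (\ref{almost}), hence $y\in L$ by (\ref{notors}) applied to $N/L$.

The module $\overline L=L/N_0$ is finitely generated over the noetherian ring $W_n(k)[x]$. Since $\Theta(N_0)=N_0$, the image of $Z\cap(L\oplus F_*L)$ in $\overline L\oplus F_*\overline L$ meets $\overline L\oplus0$ trivially. It is therefore the graph of a linear map $\gamma:D\to\overline L$ defined on a submodule $D\subseteq F_*\overline L$. We must show that $\gamma$ has finitely many fixed points.

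We now follow Anderson. Filter $\overline L$ by degree, using a finite set of generators. The associated graded module is finitely generated over $W_n(k)[x_1^p,\dots,x_r^p]$, hence so is that of $D$ for the induced filtration. Thus there are $d_1,\dots,d_s\in D$ such that every $y\in D$ can be written $\sum\varphi(f_l)d_l$ with $\deg f_l\le(\deg y)/p$. It follows that
$$\deg\gamma(y)\le(\deg y)/p+b$$
for a constant $b\ge0$. So the fixed points have degree at most $2b$, and lie in a $W_n(k)$-module of finite length. Among the fixed points killed by $p$, linear independence over $\Ff_p$ implies linear independence over $k$, as one sees by applying $\gamma$ to a shortest relation. The group of fixed points is thus killed by $p^n$ and has finite $p$-torsion, so it is finite.
\end{proof}

\subsubsection{\normalfont{\textbf{Norms over a Gauss field}}}

For the rest of this section $E$ is as in Proposition \ref{fixed}. Let $K=E(y_1,\dots,y_e)$, with the Gauss norm. A \textit{normed space} is a finite-dimensional $K$-vector space with an ultrametric norm equivalent to the maximum norm in some basis. It is \textit{split} if it has an orthonormal basis. Subspaces, quotients and direct sums carry the induced, quotient and maximum norms. We give $F_*M$ the norm $|\cdot|^{1/p}$.

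We recall some elementary facts (cf.\ \cite[Chapter 2]{BGR}).
\begin{enumerate}[(a)]
\item Subspaces and quotients of a split space are split, and its subspaces have orthogonal complements. This is because finitely generated torsion-free modules over a valuation ring are free.
\item For every $\rho>1$, every norm is within a factor $\rho$ of a split norm. Hence, for $M'\subseteq M$, there are a projection $M\to M'$ and a section $M/M'\to M$ of norm at most $\rho$.
\item If $M$ is split, so is $F_*M$. Indeed, the $p^e$ monomials in $y$ with exponents less than $p$ form an orthonormal basis of $F_*K$.
\item Every finite-dimensional normed $E$-vector space is split, by the assumptions on $E$.
\end{enumerate}
For $e>0$ the field $K$ is not spherically complete, and non-split spaces exist. The next lemma is what excludes them.

\begin{lemma}\label{split}
If a normed space $M$ is isometric to a quotient of a subspace of $F_*M$, then $M$ is split.
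\end{lemma}
\begin{proof}
We use induction on $\dim M$, and assume $M\ne0$. Let $\iota:Z\to F_*M$ be an isometric embedding, and let $c:Z\to M$ be a surjection inducing the norm of $M$. Choose split subspaces $M_1\subseteq M$ and $Z_1\subseteq Z$ of maximal dimension. Then $M_1\ne0$, and maximality gives
\begin{equation}\label{max}
\dist(v,M_1)<|v|,\qquad\dist(z,Z_1)<|z|\qquad(0\ne v\in M,\ 0\ne z\in Z).
\end{equation}
Put $\overline M=M/M_1$ and $\overline Z=Z/Z_1$. \medskip

\textit{Step 1: $\overline M$ is split.} Apply (\ref{max}) to the images of an orthonormal basis of $Z_1$. It shows that the maps $Z_1\to\overline M$ and $Z_1\to F_*\overline M$ induced by $c$ and $\iota$ have norm less than $1$. By (b), they are induced by maps $Z\to M$ and $Z\to F_*M$ of norm less than $1$. Subtract these from $c$ and $\iota$. The new $\iota$ is still isometric. The new $c$ still induces the norm of $M$, because its composite with a section of the old $c$ of norm close to $1$ is an isometric automorphism. So we may assume that $c(Z_1)\subseteq M_1$ and $\iota(Z_1)\subseteq F_*M_1$. We regard $Z$ as a subspace of $F_*M$.

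Let $P$ be an orthogonal complement of $Z_1$ in the split space $F_*M_1$. Then $P$ is orthogonal to $Z$. Otherwise $|z-w|<|z|=|w|$ for some $z\in Z$ and $w\in P$. This gives $\dist(z,Z_1)=\dist(w,Z_1)=|z|$, contradicting (\ref{max}). It follows that $\overline Z\to F_*\overline M$ is isometric. The map $\bar c:\overline Z\to\overline M$ induces the norm of $\overline M$. By induction $\overline M$ is split. Hence $\overline Z$ is split, and $\bar c$ has a section $s$ of norm at most $1$. \medskip

\textit{Step 2: improving sections of $M\to\overline M$.} The preimage of $\overline Z$ in $F_*M$ is the orthogonal sum $Z\oplus P$. Extend its projection onto $Z$ to a linear map $q:F_*M\to Z$. Define
$$\Phi:\Hom_K(\overline M,M)\to\Hom_K(\overline M,M),\qquad\Phi(\sigma)=c\circ q\circ F_*\sigma\circ s.$$
This map is additive, and $\Phi(a^p\sigma)=a\Phi(\sigma)$ for $a\in K$. Suppose that $\sigma$ is a section of $M\to\overline M$. Then $F_*\sigma\circ s$ takes values in $Z\oplus P$, where $q$ has norm at most $1$ and preserves classes modulo $F_*M_1$. So $\Phi(\sigma)$ is again a section, and $|\Phi(\sigma)|\le|\sigma|^{1/p}$. \medskip

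\textit{Step 3: passing to the limit.} Fix a section $\sigma$. We claim that the $\Phi^j(\sigma)$ span a finite-dimensional $E$-vector space. Identify $\Hom_K(\overline M,M)$ with $K^m$. As $F_*E[y]$ is finite over $E[y]$, there is a nonzero $g\in E[y]$ such that $g^{-1}E[y]^m$ contains $\sigma$ and $\Phi(E[y]^m)$. For $h\in E[y]^m$ we get
$$\Phi(g^{-2}h)=g^{-1}\Phi(g^{p-2}h)=g^{-2}h',\qquad h'\in E[y]^m,\quad\deg h'\le(\deg h)/p+b,$$
with $b$ independent of $h$. The claim follows.

The sections lying in this finite-dimensional space form an affine subspace over $E$. By (d), the operator norm attains its infimum on it. By Step 2, the infimum is at most $1$. So $M\to\overline M$ has a section of norm at most $1$, and $M\cong M_1\oplus\overline M$ is split.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
We use the following reduction twice. Suppose that $L^-\subseteq L^+$ are finitely generated submodules of $N$ with
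\begin{equation}\label{sandwich}
L^-\subseteq\Theta(L^-),\qquad\Theta(L^+)\subseteq L^+.
\end{equation}
The image of $Z\cap(L^+\oplus F_*L^+)$ defines a correspondence on $L^+/L^-$, whose operation sends $L/L^-$ to $\Theta(L)/L^-$. So it suffices to treat $L^+/L^-$. \medskip

\textit{Step 1: reduction to $n=1$.} Let $n>1$. By induction, applied to $N/p^{n-1}N$ with the image of $Z$, there is a finitely generated $L^+$ with $L^+=\Theta(L^+)+p^{n-1}N$. Put $L^-=pL^+$. Then $L^-=p\,\Theta(L^+)\subseteq\Theta(L^-)$, so (\ref{sandwich}) holds, and $p$ kills $L^+/L^-$. \medskip

Now let $R=\oo[x]$ and $N\neq0$. We use induction on the dimension $e$ of the support of $N$, a closed subset of $\Aa^r_k$. Lift a Noether normalization of $(R/\Ann N)\otimes k$ to a map $\oo[y_1,\dots,y_e]\to R$. Since $\mm$ generates a nil ideal of $R/\Ann N$, this ring is finite and finitely presented over $\oo[y]$. So $N$, $F_*N$ and $Z$ are finitely presented $\oo[y]$-modules.

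The localization of $\oo[y]$ at $\mm[y]$ is the valuation ring $\cO_K$ of $K=E(y)$. We denote this localization by a prime, and put
$$N'_*=\{v\in N':\mm v\subseteq N_0'\}.$$
This is an $R'$-submodule of $N'$. \medskip

\textit{Step 2: $N'_*$ is finitely generated and fixed by $\Theta$.} Choose a surjection $\cO_K^s\to N'$. Let $M_0\subseteq\cO_K^s$ and $\widetilde Z\subseteq\cO_K^s\oplus F_*\cO_K^s$ be the preimages of $N'_0$ and $Z'$. As $N$ is bounded, both are bounded open lattices. Moreover $\widetilde Z$ is finite free, and
$$M_0=\pr_1\bigl(\widetilde Z\cap\pr_2^{-1}(F_*M_0)\bigr).$$
Let $M$ be $K^s$ with the norm $|v|=\inf\{|a|:v\in aM_0\}$. Let $P$ be the split space defined in the same way by $\widetilde Z$. The displayed equality says that $M$ is a quotient of the subspace $\{(z,\pr_2z):z\in P\}$ of $P\oplus F_*M$.

If $e>0$, then $P\oplus P$ embeds isometrically in $F_*P$. So $M\oplus P$ is a quotient of a subspace of $F_*(M\oplus P)$, and $M$ is split by Lemma \ref{split}. If $e=0$, then $M$ is split by (d). The unit ball of $M$ is the preimage of $N'_*$, so $N'_*$ is finitely generated.

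By (\ref{semi}) we have $\mm\,\Theta(N'_*)\subseteq N_0'\subseteq\Theta(N'_*)$. So $\Theta(N'_*)\subseteq N'_*$, and the quotient is a finitely presented $\cO_K$-module killed by $\mm$. It is therefore zero. \medskip

\textit{Step 3: shrinking the support.} Choose a finitely generated $R$-submodule $L_1\subseteq N$ with $L_1'=N'_*$. By Step 2 there is $f\in\oo[y]\smallsetminus\mm[y]$ with $fL_1\subseteq\Theta(L_1)$ and $f\Theta(L_1)\subseteq L_1$. Put
$$L^-=f^2L_1,\qquad L^+=\{v\in N:f^2v\in L_1\}.$$
These are finitely generated, as $R$ is coherent. Using (\ref{semi}) and $p\ge2$, we get
$$L^-\subseteq f\Theta(L_1)\subseteq\Theta(f^pL_1)\subseteq\Theta(L^-),\qquad f^2\Theta(L^+)\subseteq f\Theta(f^pL^+)\subseteq f\Theta(L_1)\subseteq L_1.$$
So (\ref{sandwich}) holds. The module $L^+/L^-$ is killed by $f^4$. It is thus zero or has support of dimension less than $e$, which completes the induction.
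\end{proof}

\section{Finiteness of torsion and applications}

\subsubsection{\normalfont{\textbf{Constant families}}}

The following statement gives Corollary \ref{B}.

\begin{cor}\label{rigid}
Let $X$ be a smooth affinoid over $C$, and let $G$ be $H^i(-,\Zz_p)[p]$ or $\Pic(-)[p]$. If all families in $G(X)$ are constant, then $G(X)$ is finite. Conversely, if $G(X_{C'})$ is finite for all complete algebraically closed $C'/C$, then all families in $G(X)$ are constant.
\end{cor}
\begin{proof}
The first assertion is immediate from Theorem \ref{A}. For the second, let $\beta:H^j(-,\Ff_p)\to G$ be the natural surjection, where $j=i-1$ or $j=1$. By Proposition \ref{pi0}, a null-homotopic element of $G(X)$ has the form $\beta\delta(y)$.

Let $C'/C$ be the untilt of a completed algebraic closure of $C^\flat(z)$, taken with the Gauss norm. The map
$$a:\cO_{C'^\flat}\to G(X_{C'}),\qquad a(s)=\beta\delta(sy),$$
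is additive. Its kernel is stable under the continuous automorphisms of $C'^\flat$ over $C^\flat$. As the target is finite, $a(uz)=0$ for some $u\in\overline{\Ff}_p^\times$. Some automorphism sends $uz$ to $uz+1$. Hence $a(1)=0$.

It remains to see that $G(X)\to G(X_{C'})$ is injective. In the cohomological case, $H^i(X,\Zz_p)$ has finite torsion, so $G(X)$ embeds in $H^i(X,\Zz/p^m)$ for large $m$. It is thus enough to treat $H^i(-,\Zz/p^m)$ and $\Pic$. Write $\Spa C'$ as a cofiltered limit of affinoids $Y$ over $C$. A class that dies on $X_{C'}$ dies on some $X\times Y$: use \cite[Proposition 14.9]{ECD} for cohomology, and approximate a trivialization for line bundles. Now restrict to a point of $Y(C)$.
\end{proof}

\subsubsection{\normalfont{\textbf{A local criterion}}}

\begin{theorem}\label{local}
For a smooth affinoid $X$ over $C$, the following are equivalent.
\begin{enumerate}[(a)]
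\item For all $i$, the group $H^i(X\times\Tt,\Zz_p)$ has finite torsion.
\item For all $i$, the K\"unneth map $H^i(X,\Zz_p)\oplus H^{i-1}(X,\Zz_p)\to H^i(X\times\Tt,\Zz_p)$ is bijective on torsion subgroups.
\item For all $i$ and $n$, the map $H^i(X,\cQ_n)\to H^i(X,\cQ_1)$ is surjective.
\end{enumerate}
These conditions imply both parts of Conjecture \ref{conj} for $X$. If $\{\fU_j\}$ is a covering of an affine formal model of $X$ by finitely many affine \'etale formal schemes, they hold for $X$ if and only if they hold for every $\fU_{j,C}$.
\end{theorem}
\begin{proof}
Condition (c) is \'etale local by Lemma \ref{bc}(ii) and faithful flatness.

Assume (c). By (\ref{Qseq}) and induction on $n$, all maps $H^i(X,\cQ_{n+1})\to H^i(X,\cQ_n)$ are surjective. So the null-homotopic subgroups of the $H^i(X,\Zz/p^n)$ form an inverse system with surjective transition maps. Then (\ref{bock}) becomes
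\begin{equation}\label{formula}
H^{i+1}(X,\Zz_p)[p^n]=\coker\bigl(\lim\nolimits_m\pi_0H^i(X,\Zz/p^m)\to\pi_0H^i(X,\Zz/p^n)\bigr).
\end{equation}
This group is finite by Theorem \ref{main}. So (c) implies Conjecture \ref{conj}(i) for $X$. \medskip

For any $X$, Lemma \ref{circle} shows that the K\"unneth map is split injective. By (\ref{bock}), the $p$-torsion of its cokernel in degree $i+2$ is
$$\coker\Bigl(\lim\nolimits_n\bigoplus\nolimits_{m\in\Zz\smallsetminus p\Zz}H^i(X,\cQ_n)\to\bigoplus\nolimits_{m\in\Zz\smallsetminus p\Zz}H^i(X,\cQ_1)\Bigr).$$
If (c) holds, this is zero for all $i$. If (c) fails, it is infinite for some $i$. The three conditions are therefore equivalent. \medskip

Finally we deduce Conjecture \ref{conj}(ii) from (c). Put $H=H^0(X,\cQ_1)$, and let $H'$ be the kernel of
$$H\xrightarrow{\delta}H^1(X,\Ff_p)\to\Pic(X).$$
By Theorem \ref{main} and Proposition \ref{pi0}, it suffices to prove that $H'=H$. Clearly $(1-V)H\subseteq H'$. Let $H''\subseteq H$ be the subgroup generated by the sections $b\,x^*\tau$, with $b\in\mu^{-1}\mm$ and $x:X\to\Bb$. It is an $\oo$-submodule. It lies in $H'$ because $\Pic(\Bb)=0$.

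We claim that $H=H''+VH$. Lift a given $y\in H$ to a compatible system $y_n\in H^0(X,\cQ_n)$. Multiplication by $\mu$ induces maps $\cQ_n\to\Aa_n/\xi=\cO^+/p^n$. The images of the $y_n$ define an element $x$ of $\lim_nH^0(X,\cO^+/p^n)$, which equals $\cO^+(X)$ since $X$ is smooth. For every $\lambda$, the sections $t^\lambda y$ and $t^\lambda\mu^{-1}x^*\tau$ have the same image in
$$\cQ_1/V\cQ_1=\mu^{-1}\mm\otimes\cO^+/p.$$
As $V$ is injective on $\cQ_1$, their difference lies in $VH$. Since $H=\mm H$, the claim follows.

Consequently
$$t^\lambda H\subseteq H''+V(t^{p\lambda}H)\subseteq H'+t^{p\lambda}H.$$
A power of $t$ kills $H$, so iterating gives $t^\lambda H\subseteq H'$. Hence $H=\mm H=H'$.
\end{proof}

\subsubsection{\normalfont{\textbf{Semistable and toroidal reduction}}}

\begin{notation}\label{toroidal}
Let $v$ be the additive valuation of $C$. Let $\Delta\subset\Rr^d$ be a nonempty compact polytope defined by finitely many inequalities $\langle m,u\rangle\ge c$, with $m\in\Zz^d$ and $c\in v(C^\times)$. The condition $(v(T_1),\dots,v(T_d))\in\Delta$ defines an affinoid open $X_\Delta$ of the analytic torus. Put $S_\Delta=\cO^+(X_\Delta)$. A formal scheme is \textit{toroidal} if \'etale locally it admits an \'etale map to some $\Spf S_\Delta$.

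Suitable simplices give the semistable charts
$$\cO_C\langle T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_r-\varpi),\qquad0<|\varpi|<1,$$
and their products give the polystable charts.
\end{notation}

\begin{theorem}\label{tor}
The generic fiber of an affine toroidal formal scheme over $\cO_C$ satisfies the conditions of Theorem \ref{local}. In particular, it satisfies Conjecture \ref{conj}.
\end{theorem}
\begin{proof}
By Lemma \ref{bc}(ii), it suffices to check (c) for $X_\Delta$. Extracting all $p$-power roots of the $T_j$ gives an affinoid perfectoid $\Zz_p^d$-cover of $X_\Delta$. Monomials are orthogonal for the supremum norm. So the tilted integral ring of the cover is the completed free $\oo$-module on the monomials $(T^\flat)^a$, $a\in\Zz[1/p]^d$, rescaled to have norm one. Hence, compatibly in $n$,
\begin{equation}\label{koszul}
R\Gamma(X_\Delta,\cQ_n)=\mu^{-1}\mm_n\otimes\bigoplus_{a\in\Zz[1/p]^d}\Kos\bigl(W_n(\oo)/\mu;\,[\epsilon]^{a_1}-1,\dots,[\epsilon]^{a_d}-1\bigr).
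\end{equation}
If $a\in\Zz^d$, the differentials vanish. Otherwise let $p^r$ be the common denominator of $a$. One of the $[\epsilon]^{a_j}-1$ is then a unit multiple of $\varphi^{-r}(\mu)$, and it divides the others. So the Koszul complex is a sum of shifts of
$$\bigl[W_n(\oo)/\mu\xrightarrow{\varphi^{-r}(\mu)}W_n(\oo)/\mu\bigr].$$
Both cohomology groups of this complex are $W_n(\oo)/\varphi^{-r}(\mu)$, generated by $\mu/\varphi^{-r}(\mu)$ and by $1$ respectively. In all cases the transition maps on cohomology are surjective.
\end{proof}

\subsubsection{\normalfont{\textbf{Comparison with the special fiber}}}

\begin{notation}
Let $\fX$ be semistable, with its canonical log structure. \'Etale locally, the log special fiber comes from a log smooth scheme of Cartier type over the standard log point. Let $W_n\omega^\bullet$ be its de Rham--Witt complex relative to the log point, and put $\omega^\bullet=W_1\omega^\bullet$. The \'etale subsheaf $W_n\omega^i_{\log}\subseteq W_n\omega^i$ is generated by the forms $\dlog f_1\wedge\dots\wedge\dlog f_i$, where the $f_j$ are local sections of $\cO_\fX[1/p]^\times$. We put
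$$R\Gamma(\fX_k,W\omega^i_{\log})=R\lim\nolimits_nR\Gamma(\fX_k,W_n\omega^i_{\log}).$$
\end{notation}

We need two known facts \cite[\S2]{Lor}, \cite[Theorem 6.1.1]{Tsu}. First, there are exact sequences
\begin{equation}\label{lor}
0\to W_m\omega^i_{\log}\xrightarrow{p^n}W_{m+n}\omega^i_{\log}\to W_n\omega^i_{\log}\to0.
\end{equation}
Second, $\omega^i_{\log}$ consists of the closed forms fixed by the Cartier operator. Since $\omega^\bullet$ is locally free and $\fX_k$ is reduced, membership in $\omega^i_{\log}$ can be tested at the generic points. By (\ref{lor}), so can the vanishing of a section of $W_n\omega^i_{\log}$.

\begin{theorem}\label{special}
For an affine semistable formal scheme $\fX$ over $\cO_C$, there are natural isomorphisms
$$\pi_0H^i(\fX_C,\Zz/p^n)\cong H^0(\fX_k,W_n\omega^i_{\log}),\qquad H^{i+1}(\fX_C,\Zz_p)[p^n]\cong H^1(\fX_k,W\omega^i_{\log})[p^n].$$
\end{theorem}
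\begin{proof}
By (\ref{lor}), the group $H^1(\fX_k,W\omega^i_{\log})[p^n]$ is the cokernel of
$$\lim\nolimits_mH^0(\fX_k,W_m\omega^i_{\log})\to H^0(\fX_k,W_n\omega^i_{\log}).$$
In view of (\ref{formula}), it suffices to construct the first isomorphism compatibly in $n$.

For $\fU$ affine and \'etale over $\fX$, put $\Lambda^i_n(\fU)=\pi_0H^i(\fU_C,\Zz/p^n)$. By Proposition \ref{pi0} and Lemma \ref{bc}(ii), this is an \'etale sheaf. By Theorem \ref{tor}, the cohomology sequence of (\ref{Qseq}) breaks into short exact sequences. Taking $V$-invariants gives exact sequences
\begin{equation}\label{lam}
0\to\Lambda^i_{n-1}\to\Lambda^i_n\to\Lambda^i_1.
\end{equation}
A \textit{symbol} $\{f_1,\dots,f_i\}$ is the cup product of the Kummer classes of units $f_j$ on $\fU_C$. We show that sending it to $\dlog f_1\wedge\dots\wedge\dlog f_i$ defines an isomorphism $\Lambda^i_n\cong W_n\omega^i_{\log}$. \medskip

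\textit{Step 1: on a chart, $\Lambda^i_1$ embeds in $\omega^i$ compatibly with symbols.} Let $\fU=\Spf S$ be \'etale over a semistable chart. Separate the integral exponents from the others in (\ref{koszul}), and apply Lemma \ref{bc}(ii). We get
$$H^i(\fU_C,\cQ_1)=\bigl(\mu^{-1}\mm\otimes S_1\otimes\textstyle\bigwedge^i\Zz^d\bigr)\oplus J,\qquad\mu^{1/p}J=0,$$
where $S_1$ is a flat finitely presented $\oo/\mu$-algebra with $S_1/t=S/p$. The symbols in $T_1,\dots,T_d$ give a basis of $\bigwedge^i\Zz^d$. We identify it with the corresponding basis of logarithmic forms.

An element $1\cdot c$ of $\Lambda^i_1(\fU)$ is divisible by $\mu^{1/p}$ and killed by $\mm$. So it lies in the $\mm$-torsion of the first summand. By flatness and (\ref{notors}), this $\mm$-torsion is
$$1\otimes(S_1/\mm)\otimes\textstyle\bigwedge^i\Zz^d=\omega^i(\fU_k).$$
This defines the embedding, which commutes with \'etale localization.

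Now let $c\in H^i(\fU_C,\Zz_p)$ be a symbol, and let $w$ be the corresponding form. Separating the integral exponents also decomposes the cohomology of $\cO^+/p$ and of $\cO^+$, compatibly and up to almost isomorphism. After inverting $p$ only the integral part survives, and we obtain the Hodge--Tate isomorphism
$$H^i(\fU_C,\cO)=S[1/p]\otimes\textstyle\bigwedge^i\Zz^d=\Omega^i(\fU_C).$$
It is multiplicative and sends the Kummer class of $f$ to $\dlog f$ \cite[Proposition 3.23, Lemma 3.24]{Survey}. So it sends $c$ to $w$. Hence $w\in S\otimes\bigwedge^i\Zz^d$ and, for $b=t\mu^{-1}$, the first component of $b\cdot c$ is congruent to $b\otimes w$ modulo $t$. Multiplying by $b^{-1}\in\oo$ gives $1\cdot c=1\otimes w$, as required. \medskip

\textit{Step 2: generic stalks.} Let $\bar\eta$ be a geometric generic point of $\fX_k$. Let $A$ be the colimit of the rings $\cO(\fU)$ over its affine \'etale neighborhoods. As $\fX$ is smooth at $\bar\eta$, the ring $A$ is a henselian valuation ring whose fraction field $F$ satisfies $F^\times=C^\times A^\times$. Let $\kappa$ be its residue field.

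By Huber's comparison of the cohomology of an affinoid with that of its ring of functions \cite[\S3.2]{Hub}, the stalk $\Lambda^i_{n,\bar\eta}$ is a quotient of $H^i(F,\Zz/p^n)$. It is therefore generated by symbols, by the norm residue theorem \cite{Voe}. Elements of $C^\times$ have trivial Kummer class. For topologically nilpotent $x$, the unit $1+Tx$ shows that the Kummer class of $1+x$ is null-homotopic. Since Steinberg relations lift from $\kappa$ to $A$, we obtain a surjection
$$K^M_i(\kappa)/p^n\to\Lambda^i_{n,\bar\eta}.$$
The Bloch--Kato--Gabber theorem \cite[\S2]{BK} says that $\dlog$ identifies the source with $W_n\Omega^i_{\kappa,\log}$. So the surjection is injective for $n=1$ by Step 1. It is then injective for all $n$, by (\ref{lam}) and induction. Thus $\Lambda^i_n$ and $W_n\omega^i_{\log}$ have the same generic stalks, compatibly with symbols. \medskip

\textit{Step 3: conclusion.} By Step 2, the image of $\Lambda^i_1$ in $\omega^i$ consists of forms that are logarithmic at the generic points. So it lies in $\omega^i_{\log}$, and equals it by Step 1. By (\ref{lam}) and induction, $\Lambda^i_n$ is locally generated by symbols, and its sections are detected at the generic points. The same holds for $W_n\omega^i_{\log}$. The isomorphism of generic stalks therefore identifies the two sheaves.
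\end{proof}

We end with an example showing that the passage to $\pi_0$ in Theorem \ref{A}, and the affineness of the model in Theorem \ref{tor}, cannot be omitted.

\begin{rmk}[A curve with non-constant families]\label{example}
Let $A$ be an elliptic curve over $C$ with good reduction. Let $U\subset A$ be the open subgroup which the logarithm maps isomorphically onto the disc $\{|z|<|p|\}$. Removing this open disc leaves a smooth affinoid $X$. Like every smooth affinoid curve, it has a semistable model.

By Runge approximation, a line bundle on $A$ that is trivial on $X$ has a meromorphic section whose divisor is supported in $U$. So the kernel of $A(C)=\Pic^0(A)\to\Pic(X)$ is $U(C)$; compare \cite{vdP}. As $A(C)$ is divisible, the $p$-torsion of $A(C)/U(C)$ surjects onto the infinite group $U(C)/pU(C)$. Hence $\Pic(X)[p]$ is infinite. By Theorem \ref{A}, its null-homotopic elements form a subgroup of finite index.
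\end{rmk}

\begin{thebibliography}{BMS19}

\bibitem[And00]{And} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem[BB11]{BB} M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss., vol.~261, Springer, 1984.

\bibitem[BK86]{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986), 107--152.

\bibitem[BMS18]{BMS1} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[BMS19]{BMS2} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

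\bibitem[Bos24]{Bos} G.~Bosco, \emph{Torsion in $p$-adic \'etale cohomology: remarks and conjectures}, arXiv:2411.07355.

\bibitem[CDN21]{CDN} P.~Colmez, G.~Dospinescu, and W.~Nizio{\l}, \emph{Integral $p$-adic \'etale cohomology of Drinfeld symmetric spaces}, Duke Math. J. \textbf{170} (2021), 575--613.

\bibitem[CK19]{CK} K.~\v{C}esnavi\v{c}ius and T.~Koshikawa, \emph{The $A_{\inf}$-cohomology in the semistable case}, Compos. Math. \textbf{155} (2019), 2039--2128.

\bibitem[Gab04]{Gab} O.~Gabber, \emph{Notes on some $t$-structures}, Geometric aspects of Dwork theory, Vol.~II, de Gruyter, 2004, 711--734.

\bibitem[Hub96]{Hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects Math., vol.~E30, Vieweg, 1996.

\bibitem[KST16]{KST} M.~Kerz, S.~Saito, and G.~Tamme, \emph{Towards a non-archimedean analytic analog of the Bass--Quillen conjecture}, arXiv:1608.00703.

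\bibitem[Lor02]{Lor} P.~Lorenzon, \emph{Logarithmic Hodge--Witt forms and Hyodo--Kato cohomology}, J. Algebra \textbf{249} (2002), 247--265.

\bibitem[Sch13]{Survey} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current developments in mathematics 2012, Int. Press, 2013, 193--227.

\bibitem[Sch17]{ECD} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[Tsu96]{Tsu} T.~Tsuji, \emph{Syntomic complexes and $p$-adic vanishing cycles}, J. Reine Angew. Math. \textbf{472} (1996), 69--138.

\bibitem[vdP80]{vdP} M.~van der Put, \emph{The class group of a one-dimensional affinoid space}, Ann. Inst. Fourier \textbf{30} (1980), no.~4, 155--164.

\bibitem[Voe11]{Voe} V.~Voevodsky, \emph{On motivic cohomology with $\Zz/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\bibitem[Zav21]{Zav} B.~Zavyalov, \emph{Almost coherent modules and almost coherent sheaves}, arXiv:2110.10773.

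\end{thebibliography}

\end{document}
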